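\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,bottom=2.5cm,right=2cm,left=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\jz}{\langle z\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{A comparison proof of nonlinear enhanced dissipation\\ in viscous Burgers type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghoul, Masmoudi and Pacherie found solutions of the viscous Burgers equation with non integrable tails $\kappa_\pm|x|^{-\alpha}$ that decay faster than the heat flow, and described them uniformly in space by a profile with a boundary layer. We give a short proof of their theorem. Both the profile and the solution are trapped, at the level of their primitives, between translates of explicit functions. No smallness of the perturbation is needed. Every $\alpha\in\,]0,1[$ is covered, and every $\alpha>\frac12$ if a cubic term is added to the flux. The proof also shows that the mass of the boundary layer correction in the original statement has to be changed by an explicit constant.
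\end{abstract}

\section{Introduction and presentation of the results}

This paper concerns the behavior for large times of the bounded solutions of
\begin{equation}\label{eq}
\partial_t u-\partial_x^2u+\partial_x\Big(\frac{u^2}{2}+J(u)\Big)=0,\qquad x\in\R,
\end{equation}
whose initial data behave at infinity like
\[
\varphi(x):=\kappa_\pm|x|^{-\alpha}\quad\text{for }\pm x>0,\qquad \alpha\in\,]0,1[,\quad \kappa_+,\kappa_->0 .
\]
The function $J$ is smooth and of higher order at $0$. When $J=0$, \eqref{eq} is the viscous Burgers equation.

For integrable data with nonzero mass, the Burgers term changes the asymptotic profile of the heat equation but not its decay rate $t^{-1/2}$, see \cite{Hopf,EZ}. For data with tails $\varphi$, the heat flow decays like $t^{-\alpha/2}$, see \cite{KP}. Ghoul, Masmoudi and Pacherie \cite[Theorem 1.2]{GMP} showed that the Burgers term then improves the rate: for $\alpha>\frac14$, they constructed a stable solution of size $t^{-\alpha/(1+\alpha)}$. The rate itself holds in the following generality.

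\begin{theorem}\label{decay}
Let $\alpha\in\,]0,1[$ and let $u_0\in L^\infty(\R)$ satisfy $|u_0(x)|\leqslant K|x|^{-\alpha}$. The solution of the viscous Burgers equation with $u_{|t=0}=u_0$ satisfies, for all $t>0$,
\[
t^{\frac{\alpha}{1+\alpha}}\|u(\cdot,t)\|_{L^\infty(\R)}\leqslant\frac{2K}{1-\alpha}+\frac12 .
\]
\end{theorem}

This takes a few lines (subsection \ref{primitive}), by an argument that is classical without viscosity \cite[Section 11.5]{Daf}. The hard part of \cite{GMP} is the precise form of the result, Theorem 1.4 there, which gives stability in $L^\infty(\R)$, boundary layer included. That statement is our main object. Statement and equation numbers of \cite{GMP} refer throughout to its arXiv version.

Several later works deal with the same data. The companion paper \cite{GMP2} treats $J=0$ by the Hopf--Cole formula, and \cite{DP} studies finer scales near the discontinuity of the limit profile. For the fluxes $|u|^{q-1}u$, De Nitti, Ignat and Quir\'os \cite{DIQ} obtain the decay rate for general data, also from one-sided estimates. They prove convergence to the discontinuous profile by compensated compactness, in norms that do not see the layer. For vanishing viscosity limits near a shock, we refer to \cite{GX,BCS}.

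\subsection{Profile for the viscous Burgers equation}

\subsubsection{The rescaled problem and the case $\e=0$}

We use the notation
\[
\beta:=\frac1{1+\alpha},\qquad \gamma:=\frac{1-\alpha}{1+\alpha},\qquad z:=t^{-\beta}x,\qquad \e=\e(t):=t^{-\gamma}.
\]
Writing $u=t^{-\alpha\beta}h(z)$ in the viscous Burgers equation and freezing $\e$ leads to the problem
\begin{equation}\label{ode}
\alpha\beta h+(\beta z-h)h'+\e h''=0,\qquad h(z)\sim\varphi(z)\quad\text{when }z\to\pm\infty .
\end{equation}
For $\e=0$ it is solved by characteristics. Let $y_*:=(\alpha\kappa_+)^\beta$, so that $\varphi'(y_*)=-1$, and let $z_*:=y_*+\varphi(y_*)$. The map $y\mapsto y+\varphi(y)$ is an increasing diffeomorphism from $]-\infty,0[$ onto $\R$, and from $]y_*,+\infty[$ onto $]z_*,+\infty[$. We call the two inverses $y_-$ and $y_+$, and we set
\[
h_\pm(z):=\varphi(y_\pm(z))=z-y_\pm(z),\qquad p_\pm(z):=\varphi'(y_\pm(z)),\qquad\text{so that}\quad -1<p_+<0<p_- .
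\]
We check in subsection \ref{branches} that exactly one point $z_c>z_*$ satisfies the Rankine--Hugoniot condition
\begin{equation}\label{RH}
h_\pm(z_c)=\beta z_c\mp a\quad\text{for some }a>0 .
\end{equation}
The inviscid profile is $h_0(z):=h_\pm(z)$ for $\pm(z-z_c)>0$, with $h_0(z_c):=\beta z_c$.

\subsubsection{The profile for small $\e>0$}

Let $F_a(Y):=-a\tanh(aY/2)$ be the standing viscous shock. Replacing the jump of $h_0$ by this shock, centered at $z_c+\e\xi$, gives the continuous function
\[
P_{\e,\xi}(z):=h_0(z)+a\sgn Y+F_a(Y-\xi),\qquad Y:=\frac{z-z_c}{\e}.
\]
The position of the layer will be expressed through the numbers
\[
g_\sigma:=\int_0^1s^\sigma\Big(\frac{p_-(z_c)}{1+sp_-(z_c)}-\frac{p_+(z_c)}{1+sp_+(z_c)}\Big)ds,\quad\sigma\in\{0,\gamma\},\qquad m_*:=g_0-g_\gamma .
\]
The bracket is positive, hence $m_*>0$.

\begin{proposition}\label{profile}
For $\e>0$ small enough, \eqref{ode} has exactly one solution $\hh_\e$. The improper integral $\int_\R(\hh_\e-\varphi)$ converges and equals $0$. There is exactly one pair $z_c(\e)\in\R$, $a(\e)>0$ such that
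\[
\hh_\e(z_c(\e))=\beta z_c(\e),\qquad \hh_\e'(z_c(\e))=-\frac{a(\e)^2}{2\e}.
\]
With $\xi_*:=-g_\gamma/(2a)$ we have, when $\e\to0$,
\[
\|\hh_\e-P_{\e,\xi_*}\|_{L^\infty(\R)}\to0,\qquad z_c(\e)=z_c+\e\xi_*+o(\e),\qquad a(\e)\to a .
\]
\end{proposition}

The proof occupies Section \ref{construction}. By uniqueness, $\hh_\e$, $z_c(\e)$ and $a(\e)$ are the objects of \cite[Proposition 1.3]{GMP}. Their derivatives with respect to $\e$, which are estimated there, will not be needed.

\subsubsection{Stability of the profile}

For $a>0$ and $m\in\R$, the problem
\begin{equation}\label{corr}
-\uu'+F_a\uu+\frac{\uu^2}{2}=0,\qquad\int_\R\uu=m
\end{equation}
has a unique solution $\uu_{a,m}$, computed in subsection \ref{end}. We can now state the main result.

\begin{theorem}\label{main}
Let $\alpha\in\,]0,1[$ and $\kappa_+,\kappa_->0$. Let $T$ be large enough for Proposition \ref{profile} to apply to $\e(T)$, and let $f_0\in L^1(\R)\cap L^\infty(\R)$. The solution of the viscous Burgers equation with
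\[
u_{|t=T}(x)=T^{-\alpha\beta}\hh_{\e(T)}(T^{-\beta}x)+f_0(x)
\]
satisfies, with $\e=\e(t)$,
\begin{equation}\label{conv}
\lim_{t\to+\infty}\ \sup_{z\in\R}\Big|t^{\alpha\beta}u(t^\beta z,t)-\hh_\e(z)-\uu_{a(\e),m}\Big(\frac{z-z_c(\e)}{\e}\Big)\Big|=0
\end{equation}
for $m=\int_\R f_0-m_*$, and for no other value of $m$.
\end{theorem}

This is proved in Section \ref{stability}. Some comments are in order.
\begin{itemize}
\item In \cite[Theorem 1.4]{GMP} it is assumed that $\alpha>\frac14$, and that $f_0$ is in $H^2$, decays like $|x|^{-3}$ and is small. These restrictions are removed here.

\item That theorem is stated with $m=\int_\R f_0$. Since $m_*>0$, \emph{this value is not correct}, even for $f_0=0$. The discrepancy can be traced to equation (3.1) of \cite{GMP}, where every term except the source has been multiplied by $t^{2\alpha/(1+\alpha)}$. With that factor restored, the source is of the same order as the damping.

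\item The constant $m_*$ does not depend on $f_0$ or $T$. It only reflects that the frozen equation \eqref{ode} misplaces the layer by a fixed multiple of its width. Formula \eqref{conv} does hold with $m=\int_\R f_0$ if $\hh_\e$ and $z_c(\e)$ are both moved to the left by $\e m_*/(2a)$.
\end{itemize}

Let us describe the proof. The primitives of $h_-$ and $h_+$, corrected at order $\e$, are glued by a smoothed minimum into an explicit approximate solution of the integrated equation. This function is increasing, so its translates are ordered. Small translates are barriers for \eqref{ode}. Large translates trap the primitive of $u$, and a fixed translation is eventually invisible because the layer has width $t^{\alpha\beta}\to+\infty$ in the variable $x$. Oleinik's inequality then carries the convergence from the primitive to $u$. This replaces the shooting method, the implicit function theorem and the weighted $H^2$ estimates of \cite{GMP}.

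The individual tools are classical. The parametrization of $h_\pm$ is the one of \cite{GMP}. The smoothed minimum is the superposition rule given by the Hopf--Cole transform \cite{Hopf,Cole}, see \cite[Chapter 4]{Whi}, and the displacement of a shock by diffusion goes back to Lighthill \cite{Lig}. The maximum principle for the primitive was used by Il'in and Oleinik \cite{IO}, and trapping between translates is familiar from the study of fronts \cite{FM}.

\subsection{Generalisation to equation \eqref{eq}}

The same argument applies to any smooth $J$ such that
\begin{equation}\label{J}
|J(u)|\leqslant C_0|u|^k\quad\text{for }|u|\leqslant1,\qquad\text{with some }k>1+\frac1\alpha .
\end{equation}

\begin{proposition}\label{general}
Assume \eqref{J}. Let $T\geqslant0$, and let $u_0\in L^\infty(\R)$ be such that the improper integral $M:=\int_\R(u_0-\varphi)$ converges at both ends. The solution of \eqref{eq} with $u_{|t=T}=u_0$ satisfies
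\begin{equation}\label{convP}
\lim_{t\to+\infty}\ \sup_{z\in\R}\big|t^{\alpha\beta}u(t^\beta z,t)-P_{\e(t),\xi}(z)\big|=0,\qquad\xi=\frac{M-g_0}{2a}.
\end{equation}
Moreover, Theorem \ref{main} holds for equation \eqref{eq}.
\end{proposition}

For a cubic $J$, condition \eqref{J} reads $\alpha>\frac12$, while \cite[Proposition 1.5]{GMP} requires $\alpha>\frac23$. For $J=0$ it always holds, so we treat both equations at once. When $J=0$, one could also derive \eqref{convP} by Laplace's method in the Hopf--Cole formula. That formula is not available for $J\neq0$, nor for \eqref{ode}.

\subsection{Some related open problems}

If $J$ is cubic and $\alpha\leqslant\frac12$, its contribution to the integrated equation is no longer integrable in time. We expect it to move the layer, but we do not prove this. Our use of translations also relies on $\kappa_+$ and $\kappa_-$ having the same sign. Tails of opposite signs would call for other barriers.

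\section{Construction of the profile $\hh_\e$}\label{construction}

In this section we prove Proposition \ref{profile}. Subsections \ref{branches} and \ref{gluing} build the approximate solution, in a form that also serves for the evolution problem, and subsection \ref{endprofile} concludes.

Primes denote derivatives in $z$, and $\jz:=(1+z^2)^{1/2}$. The constants $c,C>0$ are independent of $z$ and of the small parameter $\e$. We work with the operator
\[
\N(H):=\gamma H-\beta zH'+\tfrac12(H')^2-\e H'' .
\]
Since $\beta-\gamma=\alpha\beta$, the equation in \eqref{ode} for $h=H'$ is $\N(H)'=0$.

\subsection{Properties of the two branches}\label{branches}

Set $\Phi(x):=\int_0^x\varphi=\frac{x\varphi(x)}{1-\alpha}$ and $H_\pm:=\Phi(y_\pm)+\frac12h_\pm^2$. From $y_\pm+h_\pm=z$, $y_\pm'=(1+p_\pm)^{-1}$ and $y\varphi'(y)=-\alpha\varphi(y)$ we get
\begin{equation}\label{ids}
H_\pm'=h_\pm,\qquad \gamma H_\pm=\beta zh_\pm-\tfrac12h_\pm^2,\qquad h_\pm-\beta z=-\beta y_\pm(1+p_\pm).
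\end{equation}
On $]z_*,+\infty[$, the difference $D:=H_--H_+$ therefore satisfies
\[
D'=h_--h_+=y_+-y_->y_*,\qquad \gamma D=(h_--h_+)\Big(\beta z-\frac{h_-+h_+}{2}\Big).
\]
When $z\to z_*$ we have $p_+\to-1$, hence $h_+\to\beta z_*$, and $D$ has a negative limit. So $D$ has exactly one zero $z_c$, and it is the only point where \eqref{RH} holds. We fix $\eta>0$ with $z_c-2\eta>z_*$. From now on, functions with index $\pm$ are considered on the half-line $\pm(z-z_c)\geqslant-2\eta$.

For $\sigma\in\{0,\gamma\}$, we define the correctors
\[
G_\pm:=\int_0^1\frac{s^\sigma p_\pm}{1+sp_\pm}\,ds,\qquad\text{so that}\quad g_\sigma=G_-(z_c)-G_+(z_c).
\]
By \eqref{ids} we have $(h_\pm-\beta z)p_\pm'=-\beta y_\pm\varphi''(y_\pm)=p_\pm$, and thus
\begin{equation}\label{G}
\sigma G_\pm+(h_\pm-\beta z)G_\pm'=\int_0^1\partial_s\Big(\frac{s^{\sigma+1}p_\pm}{1+sp_\pm}\Big)ds=\frac{p_\pm}{1+p_\pm}=h_\pm' .
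\end{equation}
When $z\to\pm\infty$, we have $y_\pm=z+O(|z|^{-\alpha})$, and $p_\pm,p_\pm',p_\pm''$ are $O(|z|^{-1-\alpha})$. It follows that
\begin{equation}\label{tails}
h_\pm\sim\varphi,\qquad H_\pm-\Phi\to0,\qquad |h_\pm'|+|G_\pm|+|G_\pm'|+|G_\pm''|\leqslant C\jz^{-1-\alpha}.
\end{equation}

Finally, take two constants $M_\pm$, with $M_\pm=0$ if $\sigma=\gamma$, and set
\[
V_\pm:=H_\pm+\e(G_\pm+M_\pm).
\]
By \eqref{ids} and \eqref{G},
\begin{equation}\label{outer}
\N(V_\pm)-(\gamma-\sigma)\e\partial_\e V_\pm=\e^2\big(\tfrac12(G_\pm')^2-G_\pm''\big)=O(\e^2\jz^{-\alpha}).
\end{equation}
The choice $\sigma=\gamma$ is the one for \eqref{ode}, and $\sigma=0$ is the one for \eqref{eq}. This difference is the origin of $m_*$.

\subsection{Gluing the branches near $z_c$}\label{gluing}

Let $\chi:\R\to[0,1]$ be smooth, supported in $|z-z_c|<2\eta$, and equal to $1$ on $I:=[z_c-\eta,z_c+\eta]$. For $\theta\in[\e,2\e]$, we define
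\[
W:=-\theta\ln\big(e^{-V_-/\theta}+e^{-V_+/\theta}\big),\qquad V^\theta:=\chi W+(1-\chi)V_\pm\quad\text{for }\pm(z-z_c)\geqslant0 .
\]
Only two values of $\theta$ are used. We write $V:=V^{2\e}$ and $\widetilde V:=V^{2\e/(1+\sqrt\e)}$.

\begin{lemma}\label{approx}
For $\e$ small enough, the following properties hold.
\begin{enumerate}
\item[(i)] Both $V'$ and $\widetilde V'$ lie between $c\jz^{-\alpha}$ and $C\jz^{-\alpha}$. Moreover $|V''|\leqslant C/\e$, $\ 0\leqslant\widetilde V-V\leqslant2\e^{3/2}\chi$, and $V-\Phi\to\e M_\pm$ when $z\to\pm\infty$.
\item[(ii)] If $\sigma=0$, then $|\N(V)-\gamma\e\partial_\e V|\leqslant C\e^2$.
\item[(iii)] If $\sigma=\gamma$, then $-C\e\leqslant\N(V)\leqslant C\e^2\jz^{-\alpha}$ and $\N(\widetilde V)\geqslant-C\e^{3/2}\jz^{-\alpha}$.
\item[(iv)] When $\e\to0$, $\|V'-P_{\e,\xi}\|_{L^\infty(\R)}\to0$, where $\xi=(M_+-M_--g_\sigma)/(2a)$.
\end{enumerate}
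\end{lemma}

\begin{proof}
The weights $\omega_\pm:=e^{(W-V_\pm)/\theta}$ are positive with sum $1$. Set $S:=-\sum\omega_\pm\ln\omega_\pm$ and $d:=V_-'-V_+'$. We have $0\leqslant S\leqslant\min(1,C\sqrt{\omega_-\omega_+})$ and $c\leqslant d\leqslant C$. A direct computation gives
\begin{equation}\label{W}
W=\sum\omega_\pm V_\pm-\theta S,\qquad\partial_\theta W=-S,\qquad W'=\sum\omega_\pm V_\pm',\qquad W''=\sum\omega_\pm V_\pm''-\frac{\omega_-\omega_+d^2}{\theta}.
\end{equation}
Where $\eta\leqslant\pm(z-z_c)\leqslant2\eta$, we have $V_\mp-V_\pm\geqslant c$. So outside $I$, the functions $V$ and $\widetilde V$ equal $V_\pm$ up to a compactly supported error which is $O(e^{-c/\e})$, together with its derivatives in $z$ and $\e$. Now (i) follows from \eqref{tails} and \eqref{W}. Outside $I$, (ii)--(iv) follow from \eqref{tails} and \eqref{outer}.

It remains to work on $I$, where $V^\theta=W$. Since $(W')^2=\sum\omega_\pm(V_\pm')^2-\omega_-\omega_+d^2$, we obtain from \eqref{W} the identity
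\begin{equation}\label{key}
\N(W)=\sum\omega_\pm\N(V_\pm)-\gamma\theta S+\Big(\frac\e\theta-\frac12\Big)\omega_-\omega_+d^2 .
\end{equation}
For $\theta=2\e$ the last term vanishes, and $\e\partial_\e V=\sum\omega_\pm\e\partial_\e V_\pm-\theta S$. With \eqref{outer}, this gives (ii) and the bounds on $\N(V)$ in (iii). For $\theta=2\e/(1+\sqrt\e)$, writing $r:=\sqrt{\omega_-\omega_+}$, the last two terms of \eqref{key} add up to at least
\[
-C\e r+c\sqrt\e\,r^2\geqslant-\frac{C^2}{4c}\,\e^{3/2}.
\]
This completes (iii).

For (iv), the formula for $W'$ reads, on $I$,
\[
V'=h_0+\frac{h_--h_+}{2}\,(\sgn Y-\tanh Q)+O(\e),\qquad Q:=\frac{V_--V_+}{4\e}.
\]
Since $D(z_c)=0$ and $D'(z_c)=2a$, we have $Q\to a(Y-\xi)/2$ uniformly for bounded $Y$. This proves (iv) for bounded $Y$. Since $D'>y_*$, we also have $Q\sgn Y\geqslant c|Y|-C$. Hence $|V'-h_0|+|P_{\e,\xi}-h_0|\leqslant C(e^{-c|Y|}+\e)$, which takes care of large $|Y|$.
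\end{proof}

\subsection{End of the proof of Proposition \ref{profile}}\label{endprofile}

We use Nagumo's theorem on lower and upper solutions (\cite{Nag}, see also \cite{DH}), in the following form. Let $\underline H\leqslant\overline H$ be $C^2$ functions on a compact interval. Let $E$ be continuous, with $|E(z,H,q)|\leqslant C(1+q^2)$ for $\underline H(z)\leqslant H\leqslant\overline H(z)$. If $\underline H''\geqslant E(z,\underline H,\underline H')$ and $\overline H''\leqslant E(z,\overline H,\overline H')$, then the solutions of $H''=E(z,H,H')$ lying between $\underline H$ and $\overline H$ form a nonempty set, bounded in $C^2$.

In this subsection, $\sigma=\gamma$ and $M_\pm=0$.

\medskip
\emph{Step 1. Existence of the primitive.} For any function $H$ and any $b\in\R$,
\[
\N\big(H(\cdot+b)\big)=\big(\N(H)+\beta bH'\big)(\cdot+b).
\]
Take $b=K\e^{3/2}$ with $K$ a large constant, and set $\underline H:=V(\cdot-b)$ and $\overline H:=\widetilde V(\cdot+b)$. By Lemma \ref{approx} (i) and (iii),
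\[
\N(\underline H)\leqslant0\leqslant\N(\overline H),\qquad\underline H\leqslant V\leqslant\overline H\leqslant\underline H+C\e^{3/2}\jz^{-\alpha}.
\]
We apply Nagumo's theorem on $[-n,n]$ and let $n\to+\infty$, using Ascoli's theorem. This gives a solution $\HH_\e$ of $\N(\HH_\e)=0$ on $\R$, necessarily smooth, such that $w:=\HH_\e-V$ satisfies
\begin{equation}\label{w}
|w|\leqslant C\e^{3/2}\jz^{-\alpha}.
\end{equation}
We set $\hh_\e:=\HH_\e'$. Since $\HH_\e-\Phi\to0$ at $\pm\infty$, we have $\int_\R(\hh_\e-\varphi)=0$.

\medskip
\emph{Step 2. Estimate of the derivative.} With $B:=V+\frac12w-\frac12\beta z^2$, the equation $\N(V+w)=0$ reads
\[
\e w''-B'w'=\gamma w+\N(V)=O(\e).
\]
Let $z\geqslant0$. By \eqref{w} and the mean value theorem, $|w'(z_1)|\leqslant C\sqrt\e$ for some $z_1\in[z-2\e,z-\e]$. For $s\in[z_1,z]$ we have $B(z)-B(s)\leqslant C\e-\beta z(z-s)$. By variation of constants,
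\[
|w'(z)|\leqslant C\sqrt\e\,e^{-\beta z}+C\int_{z_1}^ze^{-\beta z(z-s)/\e}ds\leqslant\frac{C\sqrt\e}{\jz}.
\]
For $z\leqslant0$ the same bound follows from a point $z_1\in[z+\e,z+2\e]$. As $\alpha<1$, we deduce that $\hh_\e\sim V'\sim\varphi$ at $\pm\infty$, so $\hh_\e$ solves \eqref{ode}. By Lemma \ref{approx} (iv), $\|\hh_\e-P_{\e,\xi_*}\|_{L^\infty(\R)}\to0$.

\medskip
\emph{Step 3. Uniqueness.} Since $\gamma>0$, any solution $h$ of \eqref{ode} has a primitive $H$ with $\N(H)=0$. The difference $v:=H-\HH_\e$ is $o(|z|^{1-\alpha})$ at infinity and satisfies
\[
Lv:=\gamma v+\big(\tfrac12(h+\hh_\e)-\beta z\big)v'-\e v''=0 .
\]
Let $\psi:=\jz^{1-\alpha}+K$. The functions $h,\hh_\e,\psi',\psi''$ are bounded and $\beta z\psi'\leqslant\gamma\jz^{1-\alpha}$, so $L\psi>0$ for $K$ large. For $\delta>0$, the functions $\pm v-\delta\psi$ tend to $-\infty$ at infinity and cannot have a positive maximum. Thus $|v|\leqslant\delta\psi$ for all $\delta>0$, and $v=0$.

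\medskip
\emph{Step 4. The center of the layer.} Since $\hh_\e$ is bounded, $\hh_\e-\beta z$ has a zero. By Step 2, at any such zero,
\[
h_0(z)-\beta z+a\sgn Y+F_a(Y-\xi_*)=o(1).
\]
By \eqref{ids}, $|h_0-\beta z|\geqslant c$ for $z\neq z_c$, so $Y$ stays bounded when $\e\to0$. Then $h_0(z)-\beta z+a\sgn Y\to0$ by \eqref{RH}, and therefore $Y\to\xi_*$. At the same point, $\N(\HH_\e)=0$ and \eqref{ids} give
\[
\e\hh_\e'(z)=\gamma\HH_\e(z)-\tfrac12\beta^2z^2\ \longrightarrow\ \gamma H_\pm(z_c)-\tfrac12\beta^2z_c^2=-\tfrac12a^2 .
\]
For small $\e$, the function $\hh_\e-\beta z$ thus has a negative slope at each of its zeros, so it has only one. This defines $z_c(\e)$ and $a(\e)$ and gives their limits. \qed

\section{Stability of $\hh_\e$}\label{stability}

This section contains the proofs of Theorem \ref{decay}, Proposition \ref{general} and Theorem \ref{main}. We write $\|\cdot\|$ for the norm of $L^\infty(\R)$, and $A(u):=\frac12u^2+J(u)$.

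\subsection{Equation on the primitive and proof of Theorem \ref{decay}}\label{primitive}

By standard parabolic theory \cite{LSU}, equation \eqref{eq} with $u_{|t=T}=u_0\in L^\infty(\R)$ has a unique bounded solution. It is smooth for $t>T$, and its derivatives are bounded on $\{t\geqslant T'\}$ for each $T'>T$. Set $U_0(x):=\int_0^xu_0$ and
\[
U(t):=e^{(t-T)\partial_x^2}U_0-\int_T^te^{(t-s)\partial_x^2}A(u(s))\,ds .
\]
Then $U$ is continuous for $t\geqslant T$, $U-U_0$ is bounded on bounded time intervals, and
\[
\partial_xU=u,\qquad\E(U):=\partial_tU-\partial_x^2U+A(\partial_xU)=0 .
\]
We need three elementary facts.

\medskip
\emph{Comparison.} Let $U_1,U_2$ be continuous for $t\geqslant T$ and smooth for $t>T$. Assume that $\partial_xU_1$, $\partial_xU_2$ and $U_1-U_2$ are bounded on bounded time intervals. Then $U_1-U_2$ solves a linear heat equation with bounded drift and source $\E(U_1)-\E(U_2)$. By the maximum principle,
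\begin{equation}\label{comp}
\sup_\R\,(U_1-U_2)(t)\leqslant\sup_\R\,(U_1-U_2)(T)+\int_T^t\|\E(U_1)-\E(U_2)\|\,ds .
\end{equation}

\emph{Oleinik's inequality} \cite{Ole}. Suppose that $A''(u)\geqslant\lambda>0$ for $t\geqslant t_1$. Then $q:=\partial_xu$ satisfies $\partial_tq-\partial_x^2q+A'(u)\partial_xq\leqslant-\lambda q^2$, and the maximum principle gives
\begin{equation}\label{ole}
\partial_xu\leqslant\frac1{\lambda(t-t_1)}\quad\text{for }t>t_1 .
\end{equation}

\emph{Landau's inequality, in one-sided form.} If $w\in C^2(\R)$ is bounded and $w''\leqslant\Lambda$ with $\Lambda>0$, then $-2\|w\|\leqslant rw'(x)+\frac12\Lambda r^2$ for all $x,r\in\R$. Taking $r=-w'(x)/\Lambda$, we get
\begin{equation}\label{landau}
\|w'\|^2\leqslant4\Lambda\|w\| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{decay}]
The bound $|U(x+r,t)-U(x,t)|\leqslant\frac{2K}{1-\alpha}|r|^{1-\alpha}$ holds at $t=0$, hence for all $t$ by \eqref{comp}. Using \eqref{ole} with $\lambda=1$ and $t_1=0$,
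\[
-\frac{2K}{1-\alpha}|r|^{1-\alpha}\leqslant U(x+r,t)-U(x,t)\leqslant r\,u(x,t)+\frac{r^2}{2t}.
\]
We conclude by taking $r=\pm t^\beta$.
\end{proof}

\subsection{Proof of the convergence \eqref{convP}}

We use Lemma \ref{approx} with $\sigma=0$ and $M_\pm:=\lim_{x\to\pm\infty}(U_0-\Phi)(x)$, so that $M_+-M_-=M$. For $t$ large, we define
\[
\V(x,t):=\e^{-1}V(t^{-\beta}x),\qquad\e=\e(t).
\]
Note that $t\e=t^{2\alpha\beta}$. By Lemma \ref{approx} (i), (ii) and by \eqref{J},
\begin{equation}\label{derV}
0<\partial_x\V=t^{-\alpha\beta}V'\leqslant Ct^{-\alpha\beta},\qquad|\partial_x^2\V|=t^{-1}|V''|\leqslant Ct^{-2\alpha\beta},
\end{equation}
\[
\E(\V)=\frac{\N(V)-\gamma\e\partial_\e V}{t\e}+J(\partial_x\V)=O\big(t^{-1-\gamma}+t^{-k\alpha\beta}\big).
\]
In particular $\|\partial_x\V\|+\|\partial_t\V\|\to0$. Since $k\alpha\beta>1$, the function $\|\E(\V)\|$ is integrable near $t=+\infty$. Finally, $\e^{-1}\Phi(t^{-\beta}x)=\Phi(x)$, so for each fixed $t$ we have $\V(x,t)-U_0(x)\to0$ when $x\to\pm\infty$.

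\medskip
\emph{Step 1. Convergence of the primitive.} Let $\delta>0$, and choose $\tau>0$ so large that $\int_{T+\tau}^{+\infty}\|\E(\V)\|\,dt\leqslant\delta$. The function $\V(\cdot,T+\tau)$ is increasing, tends to $\pm\infty$ at $\pm\infty$, and is within $\delta$ of $U_0$ outside a compact set. Hence, for $b>0$ large enough,
\[
\V(x-b,T+\tau)-\delta\leqslant U_0(x)\leqslant\V(x+b,T+\tau)+\delta\quad\text{for all }x\in\R .
\]
By \eqref{comp}, for all $t\geqslant T$,
\[
\V(x-b,t+\tau)-2\delta\leqslant U(x,t)\leqslant\V(x+b,t+\tau)+2\delta .
\]
As $b$ and $\tau$ are fixed and $\|\partial_x\V\|+\|\partial_t\V\|\to0$, this gives $\limsup_{t\to+\infty}\|U-\V\|\leqslant2\delta$. Therefore $\|U-\V\|\to0$.

\medskip
\emph{Step 2. Convergence of the solution.} Since $\partial_x^2(U-\V)$ is bounded for large $t$, \eqref{landau} gives $\|u-\partial_x\V\|\to0$, and so $\|u\|\to0$. We have $A''(0)=1$ because $k>2$. Thus \eqref{ole} applies with $\lambda=\frac12$ and some $t_1$. With \eqref{derV} and $2\alpha\beta<1$, it gives $\partial_x^2(U-\V)\leqslant Ct^{-2\alpha\beta}$ for large $t$. Using \eqref{landau} again,
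\[
\sup_{z\in\R}\big|t^{\alpha\beta}u(t^\beta z,t)-V'(z)\big|=t^{\alpha\beta}\|u-\partial_x\V\|\leqslant C\|U-\V\|^{1/2}\to0 .
\]
By Lemma \ref{approx} (iv), this is \eqref{convP}. \qed

\subsection{End of the proof of Theorem \ref{main} and Proposition \ref{general}}\label{end}

We first solve \eqref{corr}. Since $F_a'=\frac12(F_a^2-a^2)$, its equation says that $v:=F_a+\uu$ satisfies $v'=\frac12(v^2-a^2)$. The global solutions are the constants $\pm a$, for which $\uu$ is not integrable, and the translates of $F_a$. As $\int_\R(F_a(\cdot-b)-F_a)=2ab$, the only solution is
\[
\uu_{a,m}=F_a\Big(\cdot-\frac m{2a}\Big)-F_a .
\]
It is Lipschitz, and depends continuously on $a$ in $L^\infty(\R)$.

Let now $u$ solve \eqref{eq} with the data of Theorem \ref{main}, where $J$ satisfies \eqref{J}, for instance $J=0$. Since $T^{-\alpha\beta}\varphi(T^{-\beta}x)=\varphi(x)$ and $\int_\R(\hh_{\e(T)}-\varphi)=0$, we can apply \eqref{convP} with $M=\int_\R f_0$. Together with Proposition \ref{profile}, it gives, uniformly in $z$,
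\[
t^{\alpha\beta}u(t^\beta z,t)-\hh_\e(z)=F_a(Y-\xi)-F_a(Y-\xi_*)+o(1)=\uu_{a,m}(Y-\xi_*)+o(1),
\]
where
\[
m=2a(\xi-\xi_*)=\int_\R f_0-g_0+g_\gamma=\int_\R f_0-m_* .
\]
By Proposition \ref{profile} again, $Y-\xi_*=(z-z_c(\e))/\e+o(1)$ and $a(\e)\to a$, so \eqref{conv} follows. If $m$ is replaced by some $m'\neq m$, the limit in \eqref{conv} becomes $\|\uu_{a,m}-\uu_{a,m'}\|$, which is positive. \qed

\end{document}
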